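# Homological residue fields via matrix coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Stevenson describe certain homological residue fields as monoidal categories of comodules. We give a short direct proof. The comonad is generated by matrix coefficients, on which every structure map is a one-line formula, and the inverse equivalence is explicit. The proof invokes neither Beck's theorem, nor the Eilenberg–Watts theorem, nor the theory of monoidal comonads. We also show that "bialgebra" in the original statement must in general be read as "bialgebroid".

## 1. The theorem

Let $F:\mathcal T\to\mathcal K$ be an exact, coproduct-preserving monoidal functor between big (that is, rigidly-compactly generated) tensor triangulated categories. Write $\operatorname{Mod}\mathcal T^c$ for the category of additive functors $(\mathcal T^c)^{\rm op}\to\mathrm{Ab}$, with Day convolution. Left Kan extension gives an exact monoidal functor
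$$\hat F:\operatorname{Mod}\mathcal T^c\to\operatorname{Mod}\mathcal K^c .$$
It has a right adjoint $\hat U$, and we put $C=\hat F\hat U$.

When $\mathcal K$ is a tt-field, the *homological residue field* of $F$ is the Gabriel quotient $\operatorname{Mod}\mathcal T^c/\ker\hat F$, with the induced tensor product [BKS]. Equivalently, it is the localization at the maps that $\hat F$ inverts. These facts are needed to state the theorem, and they are all we use from tensor triangular geometry.

**Conventions.** Let $R$ be a graded-commutative ring, and let $\operatorname{Mod}R$ be the category of graded right modules, with its tensor product $\otimes$. Elements and maps are homogeneous. In computations we allow maps of any degree, so a map $x\to\Sigma^ny$ counts as a map $x\to y$ of degree $n$. Tensor products of maps obey the Koszul sign rule. Monoidal functors are strong and compatible with the grading in each variable, but need not be symmetric. We suppress their constraints.

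For an $R$-bimodule $\Gamma$, write $m|a$ for $m\otimes a\in M\otimes_R\Gamma$. A *coring* is a bimodule with a coassociative comultiplication $\Delta:\Gamma\to\Gamma\otimes_R\Gamma$ and a counit $\varepsilon:\Gamma\to R$, both bimodule maps. A *bialgebroid* is a coring with a product that makes the bimodule $\Gamma$ a graded $R\otimes_{\mathbb Z}R$-algebra, such that $\Delta$ and $\varepsilon$ are ring homomorphisms.

The tensor product of two right comodules over a bialgebroid has the coaction $\rho(m\otimes n)=\rho(m)*\rho(n)$, where
$$(m|a)*(n|b)=(-1)^{|a||n|}\,(m\otimes n)|ab. \tag{1}$$
The unit comodule is $R$, with $\rho(1)=1|1_\Gamma$. If the two actions of $R$ on $\Gamma$ agree, meaning $ra=(-1)^{|r||a|}ar$, these are exactly the usual notions for an $R$-bialgebra.

**Theorem.** *Suppose that $\operatorname{Mod}\mathcal K^c\simeq\operatorname{Mod}R$ as graded monoidal categories. Put $\Gamma=C(R)$, and let $h:\mathcal T^c\to\operatorname{Mod}R$ be the functor induced by $F$. Then:*

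*(a) $\Gamma$ is a coring, and $C\cong-\otimes_R\Gamma$ as comonads.*

*(b) $\Gamma$ is a bialgebroid. In particular, it is an $R$-bialgebra whenever its two $R$-actions agree.*

*(c) $\hat F$ induces a monoidal equivalence*
$$\operatorname{Mod}\mathcal T^c/\ker\hat F\ \xrightarrow{\ \sim\ }\ \operatorname{Comod}\Gamma ,$$
*with inverse $M\mapsto\operatorname{Hom}_\Gamma(h(-),M)$.*

For $\mathcal K$ a tt-field, this is the main theorem of Cameron and Stevenson [CS]. They call $\Gamma$ a bialgebra, and note in their Remark 3.1.4 that the coring is an $R$-coalgebra provided the two actions agree. Section 3.1 shows that this proviso cannot be dropped. Section 3.2 recovers their statements about abstract comonads from the same formulas.

### Previous proofs

The proof in [CS] builds on the comonadicity theorem of Balmer and Cameron [BC]. Its steps are listed in the table below.

Earlier, Schäppi [S, §2] obtained a Hopf algebroid from any symmetric monoidal homological functor on a small rigid tt-category with values in graded vector spaces. He starts from the same adjunction as we do. He then uses additive sheaves for a topology due to Pstrągowski, Beck's theorem, Day's reflection theorem and a projection formula. The proof in [CS] is the simplest earlier proof of the full statement that I know.

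### What is new

The contribution is the direct proof, together with the correction in §3.1. We compute entirely before passing to the quotient, and we use the dualizability of compact objects in place of general theorems about comonads.

| Step in [BC] and [CS] | Replacement here |
|---|---|
| Construct a right adjoint into the quotient and compare the two comonads [BC, §§2, 4] | Not needed |
| Graded Eilenberg–Watts theorem, and classification of natural transformations between tensor functors [CS, 3.1.2, 3.1.3] | $hx$ is finitely generated projective |
| Make $C$ a monoidal comonad and transport this structure to $\Gamma$ [CS, §4] | The product formula (5) |
| Beck's comonadicity theorem [BC, 4.2] | One kernel computation, which also gives the inverse functor |

The ingredients are classical. Matrix coefficients come from Tannaka duality [D, JS], and appear as comatrix corings in [EG]. The kernel in Step 3 is the split equalizer familiar from faithfully flat descent and from the proof of Beck's theorem. We use no result from these sources.

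## 2. The proof

Write $\mathcal A=\operatorname{Mod}\mathcal T^c$ and $H=\hat F:\mathcal A\to\operatorname{Mod}R$. Regard each $A\in\mathcal A$ as taking graded values, with $A(\Sigma^{-n}x)$ in degree $n$. For a map $\alpha$ in $\mathcal T^c$, we also write $\alpha$ for $h(\alpha)$.

By the definition of the Kan extension, $HA=A\otimes_{\mathcal T^c}h$. This is the group generated by biadditive symbols $[s,v]$, with $x\in\mathcal T^c$, $s\in A(x)$ and $v\in hx$, subject to
$$[s\alpha,v]=[s,\alpha v]. \tag{2}$$
The ring $R$ acts on the right through $v$. Put $s^\sharp=[s,-]:hx\to HA$.

The right adjoint is $\hat UM=\operatorname{Hom}_R(h(-),M)$. The unit of the adjunction is $s\mapsto s^\sharp$, and the counit is evaluation. So $CM$ is generated by the *matrix coefficients* $[f,v]$, with $f:hx\to M$ and $v\in hx$, and the comonad structure is
$$C(u)[f,v]=[uf,v],\qquad \varepsilon[f,v]=f(v),\qquad \delta[f,v]=[f^\sharp,v]. \tag{3}$$

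Each $HA$ has the natural coaction $\rho[s,v]=[s^\sharp,v]$. It is visibly counital, and it is coassociative because $\rho s^\sharp=s^{\sharp\sharp}$. When $A$ is represented by $x$, we have $HA=hx$ and $\rho(v)=[\mathrm{id},v]$.

### Step 1. The coring

Identify an element $m\in M$ with the map $R\to M$, $r\mapsto mr$. Give $\Gamma$ the left action $r[\varphi,v]=[r\varphi,v]$.

Every $x\in\mathcal T^c$ is dualizable. Hence $hx$ is dualizable, that is, finitely generated projective. Therefore
$$M\otimes_R\operatorname{Hom}_R(hx,R)\to\operatorname{Hom}_R(hx,M),\qquad m\otimes\varphi\mapsto m\varphi,$$
is bijective, naturally in $x$ and $M$. Tensoring with $h$ over $\mathcal T^c$ gives a natural identification
$$M\otimes_R\Gamma=CM,\qquad m|[\varphi,v]=[m\varphi,v]. \tag{4}$$

In other words, $m|a=C(m)(a)$. Put $\Delta=\delta_R$. Naturality of $\varepsilon$ and $\delta$ with respect to $m:R\to M$ reads
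$$\varepsilon(m|a)=m\,\varepsilon(a),\qquad \delta(m|a)=m|\Delta(a).$$
For $M=R$, this says that $\varepsilon_R$ and $\Delta$ are bimodule maps. The comonad axioms at $R$ are then the coring axioms. This proves (a).

In particular, a $C$-coaction is the same thing as a $\Gamma$-coaction, so $H$ lifts to a functor $\widetilde H:\mathcal A\to\operatorname{Comod}\Gamma$.

### Step 2. The product

For $f:hx\to M$ and $g:hy\to N$, use $h(x\otimes y)=hx\otimes hy$ to define
$$[f,v]*[g,w]=(-1)^{|v||g|}\,[f\otimes g,\;v\otimes w]\ \in\ C(M\otimes N). \tag{5}$$
This respects (2), since $[f\alpha,v]*[g\beta,w]$ and $[f,\alpha v]*[g,\beta w]$ both equal
$$(-1)^{|v||g|+|v||\beta|+|\alpha||g|}\,[f\otimes g,\;(\alpha\otimes\beta)(v\otimes w)].$$
It is bilinear for the right $R$-actions. Because $h$ is monoidal, it is associative with unit $1_\Gamma=[\mathrm{id}_R,1]$. Taking $M=N=R$ makes $\Gamma$ a ring, with multiplication a map of right modules $\mu:\Gamma\otimes\Gamma\to\Gamma$.

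The Koszul rule gives $m\varphi\otimes n\psi=(-1)^{|\varphi||n|}(m\otimes n)(\varphi\otimes\psi)$. So under (4), the product (5) is exactly the product (1). For $M=N=R$, this says that multiplication is also bilinear for the left action. Thus $\Gamma$ is an $R\otimes_{\mathbb Z}R$-algebra.

Let $a=[\varphi,v]$ and $b=[\psi,w]$ lie in $\Gamma$. Formula (5) says that $(\varphi\otimes\psi)^\sharp=\mu(\varphi^\sharp\otimes\psi^\sharp)$. By (3) and (1),
$$\varepsilon(ab)=\varphi(v)\psi(w)=\varepsilon(a)\varepsilon(b),\qquad
\Delta(ab)=C(\mu)(\Delta a*\Delta b)=\Delta(a)\Delta(b).$$
Also $\varepsilon(1_\Gamma)=1$ and $\Delta(1_\Gamma)=[\mathrm{id}_R^\sharp,1]=1_\Gamma|1_\Gamma$. This proves (b).

The coaction on $h(\mathbb 1)=R$ sends $1$ to $1|1_\Gamma$. The coaction on $h(x\otimes y)$ is
$$\rho(v\otimes w)=[\mathrm{id},v\otimes w]=[\mathrm{id},v]*[\mathrm{id},w]=\rho(v)*\rho(w). \tag{6}$$
So the constraint $HA\otimes HB\cong H(A\otimes B)$ is a comodule map when $A$ and $B$ are representable. By naturality it is a comodule map for all $A$ and $B$, since each is a quotient of a sum of representables. Hence $\widetilde H$ is monoidal.

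### Step 3. The inverse functor

Let $(M,\rho)$ be a comodule. A map $f:hx\to M$ is a comodule map exactly when $\rho f=f^\sharp$. Thus $GM=\operatorname{Hom}_\Gamma(h(-),M)$ fits into an exact sequence in $\mathcal A$:
$$0\to GM\to \hat UM\xrightarrow{\ f\,\mapsto\,\rho f-f^\sharp\ }\hat UCM .$$
Apply the exact functor $H$. By (3) we obtain the exact sequence
$$0\to HGM\to CM\xrightarrow{\ C(\rho)-\delta\ }CCM .$$

The kernel of $C(\rho)-\delta$ is $\rho(M)$. Indeed, it contains $\rho(M)$ by coassociativity, and applying $\varepsilon_{CM}$ to $C(\rho)z=\delta z$ gives $\rho(\varepsilon z)=z$. Since $\varepsilon\rho=\mathrm{id}$, the counit restricts to a bijection
$$e_M:HGM\to M,\qquad [f,v]\mapsto f(v).$$
It is a comodule map, because $C(e_M)\rho$ and $\rho e_M$ both send a generator $[f,v]$ to $[f,v]\in CM$. So $e:\widetilde HG\to\mathrm{id}$ is a natural isomorphism.

For $A\in\mathcal A$, the identity $\rho s^\sharp=s^{\sharp\sharp}$ shows that $s\mapsto s^\sharp$ is a natural map $\eta_A:A\to G\widetilde HA$. We have
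$$e\bigl(H(\eta_A)[s,v]\bigr)=s^\sharp(v)=[s,v],$$
so $H(\eta_A)$ is an isomorphism.

Finally, let $Q:\mathcal A\to\mathcal A/\ker H$ be the localization at the maps that $H$ inverts. The monoidal functor $\widetilde H$ inverts those maps, so it descends to a monoidal functor $\overline H$ on the quotient. The isomorphisms $e$ and $Q\eta$ show that $QG$ is a quasi-inverse of $\overline H$. This proves (c). $\qquad\blacksquare$

## 3. Complements

Nothing in this section is used in the proof above.

### 3.1. Bialgebra or bialgebroid?

The two actions on $\Gamma$ agree exactly when the two ring homomorphisms $R\to\Gamma$ given by
$$r\mapsto r\cdot1_\Gamma=[r,1],\qquad r\mapsto 1_\Gamma\cdot r=[\mathrm{id},r]$$
coincide. By (2), they coincide on the image of the graded endomorphism ring of $\mathbb 1\in\mathcal T$. They therefore coincide on fractions of such elements. For example, for a prime $\mathfrak p$ of a commutative ring $S$, the functor $\mathsf D(S)\to\mathsf D(k(\mathfrak p))$ yields a $k(\mathfrak p)$-bialgebra in the strict sense.

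In general the actions differ. Take $L=\mathbb Q(t)$ and
$$F=-\otimes_{\mathbb Q}L:\mathsf D(\mathbb Q)\to\mathsf D(L).$$
This satisfies the hypotheses of [CS], with $R=L$ and $\Gamma=L\otimes_{\mathbb Q}L$. The ring $\Gamma$ is a localization of a polynomial ring in two variables, so it is a domain. A bimodule map $L\to\Gamma$ sends $1$ to an element killed by $t\otimes1-1\otimes t\neq0$, so every such map is zero. In particular the unit is not a bimodule map, although the proof of [CS, Corollary 4.1.3] treats it as one.

No other $L$-bialgebra can serve in this example. The homological residue field is the category of graded $\mathbb Q$-vector spaces, whose unit has endomorphism ring $\mathbb Q$. Comodules over an $L$-bialgebra form an $L$-linear category, so no object there has that endomorphism ring.

Thus (b) gives a strict bialgebra whenever the bimodule $C(R)$ can be one, and gives the necessary replacement otherwise.

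### 3.2. Abstract comonads

Theorem 3.1.5 and Corollary 4.1.3 of [CS] concern comonads that need not come from a tt-category. The same formulas cover them. Dualizability is not available here, so one line uses the usual Eilenberg–Watts argument instead.

**Proposition.** *Let $R$ be any graded ring, and let $C$ be a graded, colimit-preserving comonad on $\operatorname{Mod}R$. Then (a) holds for $\Gamma=C(R)$, so $C$-comodules are $\Gamma$-comodules. If $R$ is graded-commutative and $C$ is a graded monoidal comonad, then (b) holds and this identification is monoidal.*

Here a monoidal comonad is a lax monoidal one whose counit and comultiplication are monoidal transformations. Its comodules carry the induced tensor product.

*Proof.* Form the symbols $[f,v]$ with $\mathcal T^c$ replaced by the category of $C$-comodules, and $h$ by the forgetful functor. The map $[f,v]\mapsto C(f)\rho(v)$ identifies the module of symbols with $CM$. Its inverse is $z\mapsto[\varepsilon_M,z]$. Indeed, $C(\varepsilon_M)\delta=\mathrm{id}$, and (2) applied to the comodule map $C(f)\rho$ gives
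$$[\varepsilon_M,\,C(f)\rho(v)]=[\varepsilon_MC(f)\rho,\,v]=[f,v].$$
Under this identification $f^\sharp=C(f)\rho$, and (3) follows from naturality and the comodule axioms.

The map (4) is bijective when $M$ is a shift of $R$. It is therefore bijective for all $M$, since both sides preserve sums and cokernels. This was the only use of dualizability, so Step 1 proves (a).

In the monoidal case the forgetful functor $h$ is monoidal, so Step 2 proves (b). Equation (6) says that the two tensor products of comodules agree. $\qquad\blacksquare$

## References

[BC] P. Balmer and J. C. Cameron, *Computing homological residue fields in algebra and topology*, Proc. Amer. Math. Soc. 149 (2021), 3177–3185.

[BKS] P. Balmer, H. Krause and G. Stevenson, *Tensor-triangular fields: ruminations*, Selecta Math. (N.S.) 25 (2019), Paper No. 13.

[CS] J. C. Cameron and G. Stevenson, *Homological residue fields as comodules over coalgebras*, arXiv:2109.10827.

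[D] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift, Vol. II, Birkhäuser, 1990, 111–195.

[EG] L. El Kaoutit and J. Gómez-Torrecillas, *Infinite comatrix corings*, arXiv:math/0403249.

[JS] A. Joyal and R. Street, *An introduction to Tannaka duality and quantum groups*, Category Theory (Como, 1990), Lecture Notes in Math. 1488, Springer, 1991.

[S] D. Schäppi, *Graded-Tannakian categories of motives*, arXiv:2001.08567.
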